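\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CEnd}{{\rm CEnd}_{\mathbf{B}}}

\begin{document}

\begin{frontmatter}

\title{On Annihilators and Simpleness of Complete Hemirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Katsov, Nam and Zumbr\"agel
  that describes congruence-simple complete hemirings as dense
  hemirings of endomorphisms of complete lattices.  The hemiring acts
  on the left annihilators of its elements, and every endomorphism
  required for density is given by one explicit formula.  Neither
  additive idempotency nor a simple semimodule is needed.  The same
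  action yields those authors' descriptions of simple and ideal-simple
  semirings with an infinite element or a minimal one-sided ideal,
  without their assumption that this ideal is projective.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the structure theory of semirings, endomorphisms of lattices take
the place that linear maps have in the theory of rings.
Zumbr\"agel~\cite{z} showed that the finite congruence-simple
hemirings that are not rings and have more than two elements are dense
hemirings of endomorphisms of finite lattices (for related results,
see \cite{irs} and \cite{kz}).  Katsov, Nam and Zumbr\"agel extended
this description to complete hemirings, and showed that for these it
suffices to test complete congruences \cite[Theorem~4.6]{knz}.
Although several results of \cite{knz} are called main ones, we regard
this as its main theorem, and our purpose is to simplify its proof.
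We also treat the other central classification of that paper, that of
complete simple semirings \cite[Theorem~5.7]{knz}.

The proofs in \cite{z} and \cite{knz} have three stages.  First,
addition is shown to be idempotent; in the complete case, a congruence
defined through cardinal multiples shows that all sums are suprema
\cite[Proposition~4.3]{knz}.  Second, a semimodule is constructed and
shown to have only trivial subsemimodules and congruences
\cite[Lemma~4.4 and Proposition~4.5]{knz}.  Third, these two
properties are used to interpolate the required endomorphisms point by
point.  A complete hemiring whose sums are suprema is a
\textit{quantale}, and simple quantales had been characterized earlier
by Paseka~\cite{p}, following Pelletier and Rosick\'y~\cite{pr}, and
by Kruml and Paseka~\cite{kp}.  Their results apply to a complete
hemiring only after the first stage.

Our proof omits the first two stages and replaces the third by a
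formula.  Let $l(x)$ be the left annihilator of $x$, and let $r$ act
by $l(x)\mapsto l(rx)$.  Then
\[
  b\sum_{u\in l(a)}u \quad\text{acts as the elementary endomorphism}
  \quad e_{l(a),\,l(b)}\:.
\]
To check this, one needs only that a sum vanishes iff its terms do,
and that a nonzero left ideal has zero left annihilator.  Each fact
takes a few lines.  That sums are suprema comes out as a consequence.

The ingredients have precedents.  Our lattice of annihilators is
isomorphic to the semimodule $R\phi_0$ of \cite{knz}.  The identity
$l(x+y)=l(x)\cap l(y)$ and the idea of summing elements of an
annihilator occur in the density proof of \cite{z}.  Lemma~\ref{prime}
is close to \cite[Lemma~4.4]{knz} and to the faithfulness lemmas of
\cite[Section~2]{kz}.  For quantales, the link between primeness and
irreducible representations is due to Kruml~\cite{k}, and quotients by
annihilation are studied by Resende~\cite{res}.  What we add is the
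observation that the formula above works directly in a complete
hemiring, with no order on the hemiring and no irreducibility of the
action.

Section~2 fixes the terminology.  Section~3 gives the known facts on
endomorphism hemirings that we need, with proofs.  The main theorem is
Theorem~\ref{main} of Section~4; from the earlier sections it uses only
Lemma~\ref{zero} and, for the easy direction, Proposition~\ref{dense}.
In Section~5, the same action describes simple semirings with an
infinite element (Theorem~\ref{second}) or a minimal one-sided ideal
(Corollary~\ref{minimal}).  Only two results are quoted without proof,
both in Section~5: the general Morita theorem for semirings and the
Wedderburn--Artin theorem for rings.  The results of \cite{knz} on
Morita invariance, double centralizers, flatness and chain semirings
are neither used nor reproved.

\section{Preliminaries}

Our terminology is that of \cite{golan} and \cite{knz}.  A
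\textit{hemiring} $R$ is a commutative monoid $(R,+,0)$ with an
associative multiplication that distributes over addition on both
sides and satisfies $0r=r0=0$.  It is a \textit{semiring} if it has an
identity $1\ne0$, \textit{proper} if it is not a ring, and
\textit{zerosumfree} if $x+y=0$ implies $x=y=0$.  An element $\infty$
is \textit{infinite} if $x+\infty=\infty$ for all $x$.  We call $R$
\textit{congruence-simple} if it has no congruences besides the
diagonal and the universal one, \textit{ideal-simple} if it has no
ideals besides $0$ and $R$, and \textit{simple} if both conditions
hold.

A hemiring is \textit{complete} if every family $(x_i)_{i\in I}$ is
assigned a sum, agreeing with the usual one for finite $I$, such that
\[
  \sum_{i\in I}x_i=\sum_{j\in J}\sum_{i\in I_j}x_i\:,\qquad
  r\sum_i x_i=\sum_i rx_i\:,\qquad
  \Big(\sum_i x_i\Big)r=\sum_i x_ir
\]
for every partition $(I_j)_{j\in J}$ of $I$ and every $r$.
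Homomorphisms, subhemirings and congruences are \textit{complete} if
they respect all sums.  A complete hemiring is \textit{cc-simple} if
each of its complete congruences is diagonal or universal.

A \textit{semilattice} is an idempotent commutative monoid
$(M,\vee,0)$, ordered by $x\le y$ iff $x\vee y=y$; equivalently, it is
a semimodule over the Boolean semiring $\B=\{0,1\}$.  Its
endomorphisms form a hemiring $\E_M$ under pointwise join and
composition.  If $M$ is a complete lattice, the maps preserving all
joins form a complete hemiring $\CEnd(M)\subseteq\E_M$, with pointwise
joins as sums.  For $a,b\in M$, the map
\[
  e_{a,b}(x):=\begin{cases}0&\text{if }x\le a\:,\\
    b&\text{otherwise}\end{cases}
\]
preserves all existing joins.  A subhemiring of $\E_M$ is
\textit{dense} if it contains every $e_{a,b}$.

The following fact is standard.

\begin{lemma}[{cf.~\cite[Propositions~22.27 and~22.28]{golan}}]
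  \label{zero}
  In a complete hemiring $R$, a sum is zero iff all its terms are
  zero.  Moreover, $R$ has an infinite element.
\end{lemma}

\begin{proof}
  First, $\sum_i0=0\cdot\sum_i0=0$.  Put $\omega
  x:=\sum_{n\in\mathbb{N}}x$, so that $x+\omega x=\omega x$.  If
  $x+y=0$, then $\omega x+\omega y=\omega(x+y)=0$, and hence
  \[
    x=x+\omega x+\omega y=\omega x+\omega y=0\:.
  \]
  Since any term can be split off a sum, the first assertion follows.
  The element $\sum_{x\in R}\omega x$ is infinite.
\end{proof}

\section{Simpleness of Dense Endomorphism Hemirings}

We begin with the easy half of the classification, reproducing
Zumbr\"agel's argument.

\begin{proposition}[{cf.~\cite[Proposition~2.3]{z}}]\label{dense}
  Let $M$ be a semilattice with a greatest element $\top$, and
  $S\subseteq\E_M$ a dense subhemiring.  Then $S$ is
  congruence-simple, and each nonzero ideal of $S$ contains all the
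  maps $e_{a,b}$.
\end{proposition}

\begin{proof}
  For $f\in S$, evaluation shows that $e_{c,b}\,f\,e_{a,m}$ is $0$ if
  $f(m)\le c$, and is $e_{a,b}$ otherwise.  The case $c=0$ gives the
  assertion on ideals.  If a congruence $\sim$ relates distinct $f$
  and $g$, we may assume that $f(m)\nleq c:=g(m)$ for some $m$.  Then
  \[
    e_{0,\top}=e_{c,\top}\,f\,e_{0,m}\sim e_{c,\top}\,g\,e_{0,m}=0\:,
  \]
  so $h\sim h+e_{0,\top}=e_{0,\top}$ for every $h\in S$.
\end{proof}

The rest of this section is needed only in Section~5.  The next
statement is also known; see \cite[Theorem~5.3]{hk} and
\cite[Section~4]{z}.

\begin{proposition}\label{distr}
  For a semilattice $M$, the following are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $M$ is a finite distributive lattice;
  \item ${\rm id}_M$ is a finite sum of maps $e_{a,b}$;
  \item ${\rm id}_M$ is a finite sum of endomorphisms with at most two
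    values each;
  \item $M$ is a retract of the semilattice $\B^n$ for some $n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) $\Longrightarrow$ (ii).  For a join-irreducible $p\ne0$, put
  $p':=\bigvee\{x\mid p\nleq x\}$.  By distributivity $p\nleq p'$, so
  $x\nleq p'$ iff $p\le x$.  Each $x$ is the join of the
  join-irreducibles below it, and thus ${\rm id}_M=\sum_pe_{p',p}$.

  (ii) $\Longrightarrow$ (iii).  The values of $e_{a,b}$ lie in
  $\{0,b\}$.

  (iii) $\Longrightarrow$ (iv).  Let ${\rm id}_M=f_1+\dots+f_n$ with
  $f_i(M)\subseteq\{0,m_i\}$, and view $\B^n$ as the power set of
  $\{1,\dots,n\}$.  The homomorphisms $\sigma(x):=\{i\mid
  f_i(x)\ne0\}$ and $\pi(J):=\bigvee_{i\in J}m_i$ satisfy
  $\pi\sigma={\rm id}_M$.

  (iv) $\Longrightarrow$ (i).  Let $\sigma:M\to\B^n$ and $\pi:\B^n\to
  M$ be homomorphisms with $\pi\sigma={\rm id}_M$.  Then $M$ is finite
  and hence a lattice.  For $u:=z\wedge(x\vee y)$ we have $\sigma
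  u\subseteq(\sigma z\cap\sigma x)\cup(\sigma z\cap\sigma y)$, and
  applying $\pi$ gives $u\le(z\wedge x)\vee(z\wedge y)$.  The reverse
  inequality holds in every lattice.
\end{proof}

The cases $S=\E_M$ and $S=\CEnd(M)$ of the next result are
Theorems~3.3 and~3.6 of \cite{knz}.

\begin{corollary}\label{endo}
  Let $M$ be a nonzero semilattice, and $S\subseteq\E_M$ a dense
  subhemiring containing ${\rm id}_M$.  Then $S$ is simple iff it is
  ideal-simple iff $M$ is a finite distributive lattice.
\end{corollary}

\begin{proof}
  If $S$ is ideal-simple and $0\ne m\in M$, then ${\rm id}_M$ is a
  finite sum of maps $f\,e_{0,m}\,g$.  Each has at most two values, so
  $M$ is a finite distributive lattice by Proposition~\ref{distr}.
  Conversely, for such a lattice, Propositions~\ref{dense}
  and~\ref{distr} show that $S$ is congruence-simple and that its
  nonzero ideals contain ${\rm id}_M$.
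\end{proof}

\section{Annihilators and Congruence-simpleness of Complete Hemirings}

Let $R$ be a zerosumfree hemiring.  Put
\[
  l(x):=\{t\in R\mid tx=0\}\:,\qquad L:=\{l(x)\mid x\in R\}\:,
\]
and order $L$ by \textit{reverse} inclusion.  Since $l(x+y)=l(x)\cap
l(y)$, the set $L$ is a semilattice with zero $l(0)=R$, and the
surjection $l:R\to L$ takes sums to joins.  For $r\in R$ define
\[
  \lambda(r):L\longrightarrow L\:,\qquad
  l(x)\longmapsto l(rx)=\{t\in R\mid tr\in l(x)\}\:;
\]
the last expression shows that this is well defined.  Applying $l$ to
the associative and distributive laws of $R$, we see that
$\lambda:R\to\E_L$ is a homomorphism.

If $R$ is complete, Lemma~\ref{zero} shows that $R$ is zerosumfree and
that $l(\sum_ix_i)=\bigcap_il(x_i)$ for every family.  Thus $L$ is a
complete lattice and, by the infinite distributive laws, $\lambda$ is
a complete homomorphism $R\to\CEnd(L)$.

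\begin{lemma}\label{prime}
  Let $R$ be a cc-simple hemiring with $RR\ne0$, and $I$ a nonzero
  left ideal.  Then $tI=0$ implies $t=0$.
\end{lemma}

\begin{proof}
  The two relations
  \[
    r\sim s\ \Longleftrightarrow\ \forall x\in R:\ xr=xs\:,\qquad
    r\approx s\ \Longleftrightarrow\ \forall x\in I:\ rx=sx
  \]
  are complete congruences, being the kernels of the right action of
  $R$ on $R$ and of its left action on $I$.  As $RR\ne0$, the first is
  not universal, so it is diagonal, and therefore $RI\ne0$.  Hence the
  second is not universal, so it is diagonal too.  Finally, $tI=0$
  means $t\approx0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~4.6]{knz}}]\label{main}
  The following conditions on a complete hemiring $R$ are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is congruence-simple;
  \item $R$ is cc-simple;
  \item $|R|\le2$, or $R$ is isomorphic, as a complete hemiring, to a
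    dense complete subhemiring of $\CEnd(M)$ for some nonzero complete
    lattice $M$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implication (i) $\Longrightarrow$ (ii) is trivial, and (iii)
  $\Longrightarrow$ (i) follows from Proposition~\ref{dense}.

  (ii) $\Longrightarrow$ (iii).  If $RR=0$, then by Lemma~\ref{zero}
  the relation ``both zero or both nonzero'' is a complete congruence,
  and so $|R|\le2$.  Assume that $RR\ne0$, that is, $L\ne0$.

  Given $a,b\in R$, put $c:=\sum_{u\in l(a)}u$.  By Lemma~\ref{zero},
  for all $t,x\in R$,
  \[
    t\in l(bcx)\ \Longleftrightarrow\ \sum_{u\in l(a)}tbux=0
    \ \Longleftrightarrow\ tb\cdot l(a)x=0\:.
  \]
  The left ideal $l(a)x$ is zero precisely when $l(x)\le l(a)$.  In
  that case $l(bcx)=R$, the zero of $L$.  Otherwise, by
  Lemma~\ref{prime}, the last condition says $tb=0$, so
  $l(bcx)=l(b)$.  Thus
  \[
    \lambda(bc)=e_{l(a),\,l(b)}\:,
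  \]
  and $\lambda(R)$ is a dense complete subhemiring of $\CEnd(L)$.  In
  particular $\lambda\ne0$, because $L\ne0$.  The complete congruence
  given by $\lambda(r)=\lambda(s)$ is therefore diagonal, and
  $\lambda$ is injective.
\end{proof}

The finite classification has the same proof.

\begin{corollary}[{\cite[Theorem~1.7]{z}}]
  Let $R$ be a finite proper hemiring with $|R|>2$.  Then $R$ is
  congruence-simple iff it is isomorphic to a dense subhemiring of
  $\E_M$ for some finite semilattice $M$.
\end{corollary}

\begin{proof}
  Let $R$ be congruence-simple.  The additively invertible elements
  form an ideal $V\ne R$, which is the zero class of the congruence
  given by $r\in s+V$.  Hence $V=0$, that is, $R$ is zerosumfree.  The
  proofs of Lemma~\ref{prime} and Theorem~\ref{main} now apply with
  finite sums and ordinary congruences.  The converse is
  Proposition~\ref{dense}.
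\end{proof}

\section{Simpleness and Morita Equivalence to the Boolean Semiring}

For ideal-simple semirings, a finite decomposition of $1$ takes the
place of infinite summation.  The device is the one used in Rieffel's
proof of Wedderburn's theorem~\cite{rie}.  We keep the notation $l$,
$L$ and $\lambda$ of Section~4.

\begin{proposition}\label{onto}
  Let $R$ be a proper ideal-simple semiring having an infinite element
  or a minimal one-sided ideal.  Then $R$ is zerosumfree, $L$ is a
  nonzero finite distributive lattice, and $\lambda:R\to\E_L$ is
  surjective with $\lambda^{-1}(0)=0$.
\end{proposition}

\begin{proof}
  The additively invertible elements form a proper ideal, so $R$ is
  zerosumfree.  For $r\ne0$ we have $\lambda(r)(l(1))=l(r)\ne R$.
  Hence $L\ne0$ and $\lambda^{-1}(0)=0$.

  We claim that some $w\ne0$ satisfies, for all $t,x\in R$,
  \begin{equation}\label{w}
    twx=0\ \Longrightarrow\ tw=0\ \text{ or }\ wx=0\:.
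  \end{equation}
  If there is an infinite element, take $w=\infty$.  Indeed, $t\infty
  x=0$ gives $trx=t(r+\infty)x=0$ for all $r$, and for $x\ne0$ the
  ideal $\{t\mid tRx=0\}$ omits $1$ and so is zero.  If there is a
  minimal left ideal, take any $w\ne0$ in it.  Then $tw\ne0$ implies
  $w\in Rtw$, which gives \eqref{w}.  The case of a minimal right
  ideal is symmetric.

  By \eqref{w}, for all $a,b,x\in R$,
  \begin{equation}\label{two}
    \lambda(awb)(l(x))=\begin{cases}0&\text{if }wbx=0\:,\\
      l(aw)&\text{otherwise}\:.\end{cases}
  \end{equation}
  Since $R$ is ideal-simple, we can write $1=\sum_{i=1}^na_iwb_i$, so
  that ${\rm id}_L=\sum_i\lambda(a_iwb_i)$.  By \eqref{two} and
  Proposition~\ref{distr}, $L$ is a finite distributive lattice.
  Also, each element of $L$ is a join of some of the $l(a_iw)$, and
  hence has the form $l(cw)$.  Given $f\in\E_L$, choose $c_i$ with
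  $f(l(a_iw))=l(c_iw)$.  Then \eqref{two} gives
  \[
    f=\sum_if\,\lambda(a_iwb_i)=\lambda\Big(\sum_ic_iwb_i\Big)\:.
    \qedhere
  \]
\end{proof}

Semirings $R$ and $S$ are \textit{Morita equivalent} if their
categories of left semimodules are equivalent.  By the Morita theorem
\cite[Definition~4.1 and Theorem~4.12]{kn}, this holds iff $R\cong{\rm
  End}({}_SP)$ for a \textit{progenerator} $P$, that is, a left
$S$-semimodule that is a retract of some $S^n$ and such that $S$ is a
retract of some $P^m$.  We use this only for condition~(ii) below.

\begin{theorem}[{\cite[Theorem~5.7]{knz}}]\label{second}
  The following conditions on a semiring $R$ are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is simple and has an infinite element;
  \item $R$ is Morita equivalent to $\B$;
  \item $R\cong\E_M$ for some nonzero finite distributive lattice $M$;
  \item $R$ is simple and admits the structure of a complete semiring.
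  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) $\Longrightarrow$ (iii).  Since $1+\infty=\infty$, the semiring
  $R$ is proper.  The surjection $\lambda$ of Proposition~\ref{onto}
  is injective by congruence-simpleness.

  (iii) $\Longrightarrow$ (iv).  The semiring $\E_M=\CEnd(M)$ is
  complete, and it is simple by Corollary~\ref{endo}.

  (iv) $\Longrightarrow$ (i).  Apply Lemma~\ref{zero}.

  (ii) $\Longleftrightarrow$ (iii).  Every nonzero semilattice has
  $\B$ as a retract: send all nonzero elements to $1$, and $1$ to any
  one of them.  So, by Proposition~\ref{distr}, the progenerators over
  $\B$ are exactly the nonzero finite distributive lattices.  (The
  side on which endomorphisms are written is immaterial, since (iii)
  is equivalent to the left-right symmetric condition (i).)
\end{proof}

We end by recovering Theorems~5.11 and~5.12 of \cite{knz}, where the
minimal ideal was assumed to be projective.  A \textit{strong
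  semiisomorphism} is a surjective homomorphism that sends nonzero
elements to nonzero elements and proper ideals to proper ideals.

\begin{corollary}\label{minimal}
  Let $R$ be a semiring.
  \begin{enumerate}[\ \ (i)\ ]
  \item $R$ is simple and has a minimal left (right) ideal iff $R\cong
    M_n(D)$ for a division ring $D$, or $R\cong\E_M$ for a nonzero
    finite distributive lattice $M$.  In that case $R$ has a
    projective minimal left (right) ideal.
  \item Suppose that $R$ is proper and has an infinite element or a
    minimal one-sided ideal.  Then $R$ is ideal-simple iff there is a
    strong semiisomorphism $R\to\E_M$ for some nonzero finite
    distributive lattice $M$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (i).  For rings, this is the Wedderburn--Artin theorem
  \cite[Section~3]{lam}: the simple rings with a minimal one-sided
  ideal are the rings $M_n(D)$, over which all modules are projective.
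  If $R$ is proper and simple with a minimal one-sided ideal, the
  surjection $\lambda$ of Proposition~\ref{onto} is an isomorphism.
  Conversely, $\E_M$ is simple by Corollary~\ref{endo}.  The map
  $e:=e_{0,\top}$ is idempotent, so the left ideal
  $\E_Me=\{e_{0,m}\mid m\in M\}$ is a retract of $\E_M$ and hence
  projective.  It is minimal because $e\,e_{0,m}=e$ for $m\ne0$.  The
  right-sided statement follows since, by Theorem~\ref{second}, the
  opposite of $\E_M$ is a semiring of the same form.

  (ii).  If $R$ is ideal-simple, the map $\lambda$ of
  Proposition~\ref{onto} is a strong semiisomorphism, as $0$ is the
  only proper ideal.  Conversely, by Corollary~\ref{endo}, a strong
  semiisomorphism onto $\E_M$ sends each proper ideal of $R$ to $0$,
  so each such ideal is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{golan} J.\,S. Golan, \textit{Semirings and their
    Applications}, Kluwer, Dordrecht, 1999.

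\bibitem{hk} A. Horn, N. Kimura, The category of semilattices,
  \textit{Algebra Universalis} 1 (1971), 26--38.

\bibitem{irs} Z. Izhakian, J. Rhodes, B. Steinberg, Representation
  theory of finite semigroups over semirings, arXiv:1004.1660.

\bibitem{kn} Y. Katsov, T.\,G. Nam, Morita equivalence and homological
  characterization of semirings, \textit{J. Algebra Appl.} 10 (2011),
  445--473.

\bibitem{knz} Y. Katsov, T.\,G. Nam, J. Zumbr\"agel, On simpleness of
  semirings and complete semirings, arXiv:1105.5591.

\bibitem{kz} A. Kendziorra, J. Zumbr\"agel, Finite simple additively
  idempotent semirings, arXiv:1201.0272.

\bibitem{k} D. Kruml, Spatial quantales, \textit{Appl. Categ.
    Structures} 10 (2002), 49--62.

\bibitem{kp} D. Kruml, J. Paseka, On simple and semisimple quantales,
  arXiv:math/0209385.

\bibitem{lam} T.\,Y. Lam, \textit{A First Course in Noncommutative
    Rings}, 2nd ed., Springer, New York, 2001.

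\bibitem{p} J. Paseka, Simple quantales, in: \textit{Proceedings of
    the Eighth Prague Topological Symposium}, 1997.

\bibitem{pr} J.\,W. Pelletier, J. Rosick\'y, Simple involutive
  quantales, \textit{J. Algebra} 195 (1997), 367--386.

\bibitem{res} P. Resende, Sup-lattice 2-forms and quantales,
  arXiv:math/0211320.

\bibitem{rie} M.\,A. Rieffel, A general Wedderburn theorem,
  \textit{Proc. Nat. Acad. Sci. U.S.A.} 54 (1965), 1513.

\bibitem{z} J. Zumbr\"agel, Classification of finite congruence-simple
  semirings with zero, \textit{J. Algebra Appl.} 7 (2008), 363--377;
  arXiv:math/0702416.

\end{thebibliography}

\end{document}
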